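# The mod-$p$ cohomology of some almost extraspecial groups.

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Let $p$ be an odd prime. Write $\widetilde P_n$ for the compact Lie group generated by a central circle and elements $g_1,\dots,g_{2n}$ of order $p$, where $[g_{2i-1},g_{2i}]=\exp(2\pi\sqrt{-1}/p)$ and all other pairs of generators commute. The $g_j$ and the $p^m$th roots of unity generate a subgroup $P_n(m)$ of order $p^{2n+m}$. It is extraspecial when $m=1$ and almost extraspecial when $m=2$.

Quillen determined the cohomology of the corresponding 2-groups for every $n$ [8]. The problem at odd primes is surveyed by Benson and Carlson [1]. Leary solved the case $n=1$ by first treating $\widetilde P_1$ and then using the Gysin sequence [5]. For general $n$, Tezuka and Yagita found the cohomology variety [9], Yagita studied a localisation of the spectral sequence [10], and Minh studied the essential classes [6]. Yagita also showed that the integral cohomology of $\widetilde P_2$ has no higher torsion [11]. We know of no earlier determination of all the Betti numbers for any $n\geqslant3$.

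We give a closed formula for the mod-$p$ Poincaré series of $\widetilde P_3$, and of $P_3(m)$ for $m\geqslant2$, for all $p\geqslant5$. In particular this settles the almost extraspecial group of order $p^8$. For every $n\geqslant3$ and $p\geqslant2n-1$, the same formula gives the Betti numbers of $\widetilde P_n$ and of $P_n(m)$, $m\geqslant2$, in degrees less than $2p^3$. This falls short of the whole problem: we do not obtain the ring structure, the case $m=1$, or the higher degrees when $n\geqslant4$.

We compute with a small complex built from Eisenbud's matrix factorisations [3]. Its linear part is governed by an additive polynomial, and we calculate the homology of that part using Moore determinants and Dickson invariants, as in Mùi's work [7]. The main algebraic step is Lemma 4, which uses the tensor product method of Han and Monsky [4]. We then show that the non-linear terms leave the Betti numbers unchanged.

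**Calculations.**

We start with the answer. Let $u$ be an indeterminate, and put
$$[j]=\frac{1-u^j}{1-u},\qquad c=u^{p^2-p},\qquad v=u^{p+1},\qquad E_j=\sum_{j\leqslant i<n}c^i.$$
Let $R_a$ be the sum of $u^{-(i+jp+lp^2)}$ over $0\leqslant i,j,l<p$ with $i+j+l=a$, and let $Q_a$ be the sum of the terms with $i=0$. Define
$$D=\frac1{(1-c)(1-u^{p^2-1})},\qquad M=\frac{[p]^{2n}-1}{1-u^{p-1}},\qquad K=D\,([p^2]^{2n}-1)-\frac M{1-c},$$
$$Z=D\,([p^2]^{2n}-c^n[p]^{2n})\,\frac{v-v^p}{1-v^p},$$
$$Z_w=Z-v[p]^{2n}E_{w+1},\qquad Y_w=M+E_0+([p]^{2n}-1)E_{w+2}.$$
For $0\leqslant w<p$ we define rational functions $F_{w,\delta}(u)$. When $0\leqslant\delta\leqslant4$ and $w+\delta\geqslant4$, they are
$$\begin{aligned}
F_{w,0}&=R_w+MQ_w+u^{-wp^2}(K-Z_w/v),\\
F_{w,1}&=\bigl(MQ_w+u^{-wp^2}(K-Z_w)\bigr)/v+u^{-(w+1)p^2-1}(K+Y_w-Z/v),\\
F_{w,2}&=(R_{w+p}+MQ_{w+p})/u+u^{-(w+1)p^2-1}\bigl(Y_w+(K-Z)/v\bigr),\\
F_{w,3}&=MQ_{w+p}/uv,\\
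F_{w,4}&=R_{w+2p}/u^2.
\end{aligned}$$
We also set
$$F_{0,2}=\bigl(R_p+MQ_p+u^{-p}+(1+M)(u^{-p^2}+u^{-p^3})+u^{-p^3}(K-Z/v)\bigr)/u.$$
The other $F_{w,\delta}$ are zero, except for $F_{w,3-w}$, which is defined by
$$\sum_\delta(-1)^\delta F_{w,\delta}=\frac1{(1-u)^{2n}}\sum_{a+h=w+mp}(-1)^h\binom{2n}{h}u^{-m}R_a.\tag{1}$$
The right-hand sum is over $a$, $h$ and $m$.

**Theorem 1.** *Let $n\geqslant3$ and $p\geqslant2n-1$, and put*
$$F(q)=q^{2p^3+2n-2}\sum_{w=0}^{p-1}\sum_\delta q^\delta F_{w,\delta}(q^2).$$
*Then $\sum_i\dim H^i(\mathrm B\widetilde P_n;\mathbb F_p)\,q^i$ agrees with $F(q)$ in degrees less than $2p^3$. When $n=3$ it is equal to*
$$\frac{F(q)}{1-q^{2p^3}}.$$
*For $m\geqslant2$, the Poincaré series of $P_n(m)$ is $(1+q)$ times that of $\widetilde P_n$.*

The proof occupies the rest of the paper. Put $k=\mathbb F_p$ and $V=\widetilde P_n/\mathrm S^1$. Then $H^*(V)=S\otimes\Lambda$, where $S=k[x_1,\dots,x_{2n}]$, $\Lambda=\Lambda(y_1,\dots,y_{2n})$, and $x_j$ is the Bockstein of $y_j$ up to sign. Let $\iota_j$ be the contraction $\partial/\partial y_j$. Put $x_{2i}^*=x_{2i-1}$ and $x_{2i-1}^*=-x_{2i}$, so that the extension class is $\pm\sum x_j^*y_j$.

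The Pontryagin ring $\Gamma=H_*(\mathrm{BS}^1)$ is a divided power algebra with basis $\gamma_m$, and it acts on $H^*(\mathrm{BS}^1)=k[\tau]$. We have $\Gamma=k[\partial_0,\partial_1,\dots]/(\partial_i^p)$, where $\partial_i$ is a non-zero multiple of $\gamma_{p^i}$. The *order* of a monomial is its degree in the $\partial_i$.

**Proposition 2.** *For suitably scaled $\partial_i$ there are elements $s_1,\dots,s_{2n}$ of total degree zero in the completed tensor product of $S$ and $\Gamma$ such that $H^*(\mathrm B\widetilde P_n)$ is the cohomology of*
$$S\otimes\Lambda\otimes k[\tau],\qquad d=\sum_j\bigl(s_jy_j+x_js_j^{p-1}\iota_j\bigr).$$
*They have the following properties.*

(a) *$s_j=\sum_i\partial_i(x_j^*)^{p^i}$ plus terms of orders $p,\,2p-1,\,3p-2,\dots$.*

(b) *$s_{2i-1}$ and $s_{2i}$ involve only $x_{2i-1}$ and $x_{2i}$, and $s_1$ vanishes when $x_2=0$.*

(c) *The complexes arising from two symplectic bases of $V$ are isomorphic, by a $\Gamma$-linear map equal to the change of variables in $S\otimes\Lambda$ plus terms of positive order.*

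*Proof.* Replacing $\mathrm S^1$ by $C_{p^\infty}$ does not change mod-$p$ cohomology. After this replacement $k^\times$ acts on the group, by scalars on $V$ and by the squares of their Teichmüller representatives on the centre.

The nerve of $C_{p^\infty}$ is a simplicial abelian group. The divided powers of an eigen-cycle of degree two give an equivariant quasi-isomorphism from $\Gamma$ to its chain algebra [2]. Hence the chains on the regular $V$-cover of the classifying space give a differential graded $kV\otimes\Gamma$-module $\mathcal C$. It satisfies $\mathcal C\otimes^{\mathbf L}_\Gamma k\simeq k$, and the cohomology we want is $\mathrm{Ext}_{kV}(\mathcal C,k)$. We may therefore take $\mathcal C=\mathcal P\otimes\Gamma$, where $\mathcal P$ is the minimal resolution of $k$ over $kV$, with differential $\sum d_m\gamma_m$ and $d_0=d_{\mathcal P}$. An equivalence between two such models of $\mathcal C$ reduces to a comparison map of minimal resolutions, which proves (c).

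Write $kV=k[\sigma_1,\dots,\sigma_{2n}]/(\sigma_j^p)$, where $\sigma_j\in k\langle g_j\rangle$ is an eigenvector for $k^\times$. Given any $s_j$ of total degree zero without constant term, let $\mathcal C(s)$ be $kV\otimes(S\otimes\Lambda)^\vee\otimes\Gamma$ with differential
$$\sum_j\bigl((\sigma_j+s_j)y_j+x_j(\sigma_j+s_j)^{p-1}\iota_j\bigr),$$
the operators on $S\otimes\Lambda$ being transposed. Its square is $\sum x_j(\sigma_j^p+s_j^p)=0$. When $s=0$ this is $\mathcal P\otimes\Gamma$ with differential $d_{\mathcal P}$.

Suppose first that $n=1$, and that the differentials of $\mathcal C$ and $\mathcal C(s)$ agree below $\gamma_m$. The difference of their $\gamma_m$-coefficients is a cycle in $\mathrm{End}(\mathcal P)$. Its class in $H^{2m+1}(V)$ has the form $f_1y_1+f_2y_2$ with $f_j\in S$. Adding $f_j\gamma_m$ to $s_j$ removes this class, and conjugation by some $1+\theta\gamma_m$ then makes the coefficients equal. By induction $\mathcal C\cong\mathcal C(s)$.

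All of this may be done $k^\times$-equivariantly. Since $x_j$ and $y_j$ have weight one and $\tau$ has weight two, only those $m$ with $m+1\equiv2m \pmod{p-1}$ occur in $s_j$. The order of $\gamma_m$ is congruent to $m$ modulo $p-1$, so only the orders listed in (a) occur.

The coefficient of $\gamma_{p^i}$ is a characteristic class of the bundle, and is additive under products of bundles. It therefore comes from a primitive class in $H^{2p^i+1}(K(\mathbb Z,3))$, which is non-zero because $\tau^{p^i}$ does not survive in the universal bundle. So it is a non-zero multiple of $\mathrm P^{p^{i-1}}\cdots\mathrm P^1$ applied to the extension class, that is, of $\sum(x_j^*)^{p^i}y_j$. This proves (a) for $n=1$.

Setting $x_2=y_2=0$ gives the complex for the subgroup $\langle g_1\rangle\times\mathrm S^1$. By counting dimensions its differential is zero, so $s_1(x_1,0)=0$.

Finally, $\widetilde P_n$ is a central product of $n$ copies of $\widetilde P_1$. Its module $\mathcal C$ is therefore the tensor product over $\Gamma$ of $n$ copies of the module just found. ∎

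Let $C$ be the subcomplex spanned over $S\otimes\Lambda$ by the $\tau^i$ with $i<p^3$. It computes the cohomology of $V$ with coefficients in the truncation, below degree $2p^3$, of the cochains on the fibre $\mathrm{BS}^1$. Thus $H^i(C)=H^i(\mathrm B\widetilde P_n)$ for $i<2p^3$.

When $n=3$, the top Chern class $z$ of the standard $p^3$-dimensional representation restricts to $\tau^{p^3}$. Multiplication by its powers identifies the cochains on the fibre, up to equivariant quasi-isomorphism, with a sum of shifts of this truncation. Hence
$$H^*(\mathrm B\widetilde P_3)\cong H^*(C)\otimes k[z]\quad\text{as graded vector spaces.}\tag{2}$$

Put $\Pi=k[\partial_0,\partial_1,\partial_2]$ and $R=\Pi/(\partial_i^p)$. We identify $C$ with $S\otimes\Lambda\otimes R$ by sending $\tau^{p^3-1}$ to $1$. For a monomial of order $a$ and exterior degree $2n-h$, we call $a+h$ its *weight*, and write
$$a+h=w+mp\quad(0\leqslant w<p),\qquad\delta=2m-h.$$
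Give $x_j$, $y_j$ and $\partial_i$ internal degrees $1$, $0$ and $-p^i$. A monomial of internal degree $t$ then has cohomological degree $2p^3+2n-2+\delta+2(t-m)$. In series for complexes we count it by $u^{t-m}$. Hilbert series of rings and modules refer to the internal degree.

Let $\Phi(X)=\partial_0X+\partial_1X^p+\partial_2X^{p^2}$, and let $L$ be the complex obtained from $C$ by replacing $s_j$ with $\Phi(x_j^*)$. Its differential preserves $w$ and $t-m$, and raises $\delta$ by one. Write $H^{w,\delta}$ for its homology.

To calculate $H^{w,\delta}$ we need two lemmas. Let $\mathcal A$ be the Koszul complex $S\otimes\Lambda\otimes\Pi$ with differential $\sum\Phi(x_j^*)y_j$, graded homologically by $h$. Put
$$A=H_0(\mathcal A)=(S\otimes\Pi)/(\Phi(x_1),\dots,\Phi(x_{2n})).$$
Subscripts on $\mathcal A$, $A$ and ideals of $A$ denote weight. Let $\mathfrak m=(x_1,\dots,x_{2n})$, and let $\mathfrak d\subset S$ be generated by the minors $\Delta_{ij}=x_ix_j^p-x_i^px_j$. Let $\mathcal M$ be the image of $\mathfrak m$ under restriction to all the lines of $V$. On a line with coordinate $\lambda$ put $\alpha=\lambda^{p-1}$. Since $\alpha x_j=x_j^p$, multiplication by $\alpha$ preserves $\mathcal M$.

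**Lemma 3.**

(i) *If $h>0$, then $H_h(\mathcal A)$ lies in weight $h$, and is zero unless $h\leqslant2n-3$.*

(ii) *We have $A/\mathfrak mA=\Pi$ and $\mathfrak mA/\mathfrak dA=\mathcal M[b_0,b_1]$, where*
$$\partial_0=-\alpha b_0,\qquad\partial_1=b_0-\alpha^pb_1,\qquad\partial_2=b_1.$$
*The Hilbert series of $\mathcal M$ is $M$.*

(iii) *Multiplication by $\partial_2$ is injective on $A_a$ for $a\geqslant1$, and maps $(\mathfrak dA)_a$ onto $(\mathfrak dA)_{a+1}$ for $a\geqslant0$.*

*Proof.* More generally, let $H(N,r)$ be the Koszul homology for $N$ variables $x_j$ and an additive polynomial $\Phi$ with $r$ indeterminate coefficients. Write $\Phi(x_1)=x_1\phi$. Modulo $\phi$ we have
$$\Phi(X)=\Psi(X^p-x_1^{p-1}X),$$
where $\Psi$ is an additive polynomial with $r-1$ indeterminate coefficients and the same leading coefficient as $\Phi$.

The Koszul complex on $\phi$ embeds in that on $x_1\phi$, and the quotient is the ground ring modulo $x_1$. Tensor this sequence with the Koszul complex on the other $\Phi(x_j)$. The homology of the quotient is $H(N-1,r)$, and is killed by $x_1$. The homology of the subcomplex is obtained from $k[x_1]\otimes H(N-1,r-1)$ by the free extension
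$$k[x_1,\;x_j^p-x_1^{p-1}x_j\ (j>1)]\subset k[x_1,\dots,x_N],$$
so $x_1$ is injective on it. The connecting map is therefore zero. Induction from the trivial cases $N=0$ and $r=0$ proves (i) and the injectivity in (iii).

The surjectivity in (iii) follows from Cramer's rule: in $A$ the elements $\partial_0\Delta_{ij}$ and $\partial_1\Delta_{ij}$ are multiples of $\partial_2\Delta_{ij}$ by elements of $S$.

For (ii), the displayed formulae define a map from $\bar A=A/\mathfrak dA$ to $k[\lambda,b_0,b_1]$ for each line. The ideal $x_1\bar A$ is a cyclic module over
$$S[b_0,b_1]/(x_j^p-x_1^{p-1}x_j:\ j>1).$$
This ring is free of rank $p^{2n-1}$ over $k[x_1,b_0,b_1]$, and it embeds in the product of the rings attached to the lines on which $x_1\neq0$. Hence $x_1\bar A$ is free of rank one over it, and is detected on those lines. The quotient $\bar A/x_1\bar A$ is the analogous ring in one variable fewer. By induction $\mathfrak m\bar A$ is detected on lines, and its image is $\mathcal M[b_0,b_1]$. The same induction gives the Hilbert series $\sum_{i<2n}u[p]^i/(1-u)=M$. ∎

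Put $c_i=\partial_i/\partial_2$, and let
$$B=S[c_0,c_1]/(x_j^{p^2}+c_1x_j^p+c_0x_j:\ 1\leqslant j\leqslant 2n).$$
For $a\geqslant1$, division by $\partial_2^a$ embeds $A_a$ in $B$ and identifies $(\mathfrak dA)_a$ with $\mathfrak dB$. Writing $\rho=b_0/b_1$, we have
$$B/\mathfrak dB=k[c_0,c_1]\oplus\mathcal M[\rho],$$
where $c_0=-\alpha\rho$ and $c_1=\rho-\alpha^p$ on the second summand. Since $B$ has Hilbert series $D[p^2]^{2n}$, the ideal $\mathfrak dB$ has series $K$.

Put $\zeta_i=\sum_jx_j(x_j^*)^{p^i}\in\mathfrak d$, and $\zeta=\zeta_1$. Let $\mathfrak a_w\subset B$ be the inverse image of $\rho\mathcal M+\dots+\rho^{w+1}\mathcal M$.

**Lemma 4.** *For $w\geqslant1$, the subspaces $\zeta B$, $\zeta A_w$ and $\zeta\mathfrak a_w$ of $B$ have Hilbert series $Z$, $Z_w$ and $Z-vY_w$ respectively.*

*Proof.* First take $n=1$, and write $U$ for $B$ and $x,x'$ for the variables. Let $\kappa=\zeta_2/\zeta_1$. This is the Dickson invariant of degree $p^2-p$, and
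$$X^{p^2}-\kappa X^p+\zeta^{p-1}X=0\qquad\text{for }X=x,x'.$$
In $U$ we have $\zeta^p=c_0\zeta$ and $(c_1+\kappa)\zeta=0$. Thus $U$ is a module for the Hopf algebra
$$\mathcal O=k[c_0,c_1][\zeta]/(\zeta^p-c_0\zeta)$$
over $k[c_0,c_1]$, in which $\zeta$ is primitive. Let $T$ be the span of the elements $(c_1+\kappa)x^ix'^j$ with $0\leqslant i,j<p$. These are killed by $\zeta$. We claim that
$$U\cong\mathcal O^{\,p^3-p}\oplus\bigl(k[c_0,c_1]\otimes T\bigr).\tag{3}$$

Both sides are free over $k[c_0,c_1]$, so it suffices to check this on $\bar U=k[x,x']/(x^{p^2},x'^{p^2})$. Here
$$\bar U/\zeta^{p-1}\bar U=k[x,x']/(\zeta^{p-1},\kappa x^p,\kappa x'^p).$$
The polynomials $\kappa$ and $\zeta$ are coprime, and $\zeta^{p-1}\in(x^p,x'^p)$. So $\kappa$ generates a copy of $k[x,x']/(x^p,x'^p)$ in this quotient, and the quotient has dimension $(p^2-1)(p^2-p)+p^2$.

Consequently $\zeta^{p-1}$ has rank $p^3-p$ on $\bar U$, and $\bar U$ has a free $k[\zeta]/(\zeta^p)$-submodule of that rank, with socle $\zeta^{p-1}\bar U$. We have just seen that $T$ has dimension $p^2$ and meets this socle trivially. Counting dimensions proves (3).

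In general $B$ is the tensor product over $k[c_0,c_1]$ of $n$ copies of $U$, with the diagonal action of $\zeta$. Tensoring a free $\mathcal O$-module with an $\mathcal O$-module that is free over $k[c_0,c_1]$ gives a free $\mathcal O$-module. Hence $B$ is the sum of a free module and $k[c_0,c_1]\otimes T^{\otimes n}$. As $T$ has series $c[p]^2$, the series of $\zeta B$ is $Z$. It also follows that the annihilator of $\zeta$ is
$$J=(\zeta^{p-1}-c_0,\ \pi),\qquad\pi=\prod_{i=1}^n(c_1+\kappa_i),$$
where $\kappa_i=\kappa(x_{2i-1},x_{2i})$.

We now describe $B/(J+\mathfrak dB)$, the quotient of $k[c_0,c_1]\oplus\mathcal M[\rho]$ by $c_0$ and $\pi$. The quotient by $c_0$ alone is
$$k[c_1]\oplus\mathcal M\oplus\bigoplus_{j\geqslant1}\rho^j(\mathcal M/\alpha\mathcal M).$$
On $\mathcal M[\rho]$ we have $\pi=\prod(\rho+\kappa_i-\alpha^p)$. Each $\kappa_i-\alpha^p$ maps $\mathcal M$ into $\alpha\mathcal M$, because $\kappa_i\in(x_{2i-1}^p,x_{2i}^p)$. Their product is zero, because $\kappa_i=\alpha^p$ on any line with non-zero projection to the $i$th plane. So modulo $c_0$, the element $\pi$ acts on $\mathcal M[\rho]$ as $\rho^n$. Therefore
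$$B/(J+\mathfrak dB)=\bigoplus_{0\leqslant j<n}k\,c_1^j\ \oplus\ \mathcal M\ \oplus\bigoplus_{1\leqslant j<n}\rho^j(\mathcal M/\alpha\mathcal M).$$

The series of $\mathcal M/\alpha\mathcal M$ is $[p]^{2n}-1$. The image of $A_w$ consists of $\mathcal M$ and the summands with $j\leqslant w$. The image of $\mathfrak a_w$ consists of the summands $\rho^j(\mathcal M/\alpha\mathcal M)$ with $j\leqslant w+1$. So $B/(J+A_w)$ and $B/(J+\mathfrak a_w)$ have series $[p]^{2n}E_{w+1}$ and $Y_w$. Multiplication by $\zeta$ identifies these quotients with $\zeta B/\zeta A_w$ and $\zeta B/\zeta\mathfrak a_w$. ∎

**Proposition 5.** *Let $n\geqslant3$ and $p\geqslant2n-1$. Then $H^{w,\delta}$ has series $F_{w,\delta}$. If $\delta<0$, every class in $H^{w,\delta}$ has a representative in $S\otimes\Lambda\otimes\tau^0$.*

*Proof.* Introduce exterior generators $e_0,e_1,e_2$, where $e_i$ has $h=1$, weight $p$ and internal degree $-p^{i+1}$. Give $\widetilde L=\mathcal A\otimes\Lambda(e_0,e_1,e_2)$ the differential
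$$\sum_j\bigl(\Phi(x_j^*)y_j+x_j\Phi(x_j^*)^{p-1}\iota_j\bigr)+\sum_i\Bigl(\partial_i^p\frac{\partial}{\partial e_i}-\zeta_{i+1}e_i\Bigr).$$
Its square is zero because $\sum x_j\Phi(x_j^*)^p=\sum\partial_i^p\zeta_{i+1}$. For fixed $w$ and $\delta$ only finitely many weights occur, so the filtrations used below are finite. Filtering by weight shows that the projection $\widetilde L\to L$ is a quasi-isomorphism. There is also a projection of $\widetilde L$ onto the complex $G=A\otimes\Lambda(e_0,e_1,e_2)$, whose differential is the second sum above.

We first calculate the homology of $G$, using the subcomplex $G'=\mathfrak dA\otimes\Lambda(e_0,e_1,e_2)$. The $\zeta_i$ act trivially on $G/G'$, so its homology is $\mathrm{Tor}^\Pi(A/\mathfrak dA,R)$. By Lemma 3(ii), this is an extension of $R$ by
$$\mathcal M[b_0,b_1]/(b_0^p,b_1^p)\otimes\Lambda(\varepsilon),\qquad\varepsilon=e_0+\alpha^pe_1+\alpha^{p^2+p}e_2.$$
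Its series for $\delta=0,1,2,3,4$ are therefore
$$R_w+MQ_w,\quad MQ_w/v,\quad(R_{w+p}+MQ_{w+p})/u,\quad MQ_{w+p}/uv,\quad R_{w+2p}/u^2,\tag{4}$$
and it vanishes for other $\delta$.

Suppose that $w\geqslant1$, and put $e_i'=e_i-c_i^pe_2$ for $i=0,1$. The equations $\sum x_j\Phi(x_j^*)=0$ and $\sum x_j\Phi(x_j^*)^p=0$ give
$$\sum_i\zeta_{i+1}e_i=\zeta e',\qquad e'=e_0'-c_1e_1',$$
over $B$. In the basis $e',e_1',e_2$ the differential of $G'$ is $\partial_2^p\,\partial/\partial e_2-\zeta e'$. By Lemma 3(iii), $G'$ is thus quasi-isomorphic to $\mathfrak dB\,\partial_2^w\otimes\Lambda(e',e_1')$ with differential $-\zeta e'$. Omitting the factor $\partial_2^w$, its homology for $\delta=0,1,2$ is
$$\mathrm{Ann}_{\mathfrak dB}(\zeta),\qquad\mathrm{Ann}_{\mathfrak dB}(\zeta)\,e_1'\oplus(\mathfrak dB/\zeta\mathfrak dB)\,e',\qquad(\mathfrak dB/\zeta\mathfrak dB)\,e'e_1'.\tag{5}$$
The elements $\partial_2^w$, $e'$ and $e_1'$ contribute factors $u^{-wp^2}$, $v^{-1}$ and $u^{-p^2-1}$ to the series.

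Only two connecting maps from (4) to (5) can be non-zero. The one starting at $\delta=0$ has image $(\zeta A_w/\zeta\mathfrak dB)\,e'$.

For the one starting at $\delta=1$, take $f\in\mathcal M[b_0,b_1]$ of weight $w$, and lift $f\varepsilon$ to $\sum f_ie_i$ with $f_i\in A_w$. By Lemma 3(iii) we may alter $f_2$ by an element of $\mathfrak dA$ so that $\sum\partial_i^pf_i=0$. The lift is then $f_0e_0'+f_1e_1'$, and its differential is
$$-\zeta(f_1+c_1f_0)\,e'e_1'.$$
Modulo $\mathfrak dB$ we have $f_1+c_1f_0=(\alpha^p+c_1)f=\rho f$. Hence the image of this connecting map is $(\zeta\mathfrak a_w/\zeta\mathfrak dB)\,e'e_1'$.

Now add the series of (4) and (5), and subtract each of these two images from both its source and its target, using Lemma 4. The series of $\zeta\mathfrak dB$ cancels. What remains, for $w\geqslant1$, is that $H^\delta(G)$ is given by the five displayed formulae for $F_{w,0},\dots,F_{w,4}$, and is zero for other $\delta$.

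When $w=0$, the complex $G'$ maps onto the one just analysed, with kernel in $(\mathfrak dA)_0\otimes\Lambda(e_0,e_1,e_2)$. So $G'$ has no homology with $\delta\geqslant4$, and in that range the homology of $G$ is given by (4).

It remains to compare $\widetilde L$ with $G$. Since $2n-3<p$, Lemma 3(i) shows that the kernel of $\widetilde L\to G$ has a filtration whose graded homology is $H_w(\mathcal A_w)\otimes\Lambda(e_0,e_1,e_2)$ for $w>0$, and zero for $w=0$. Its part of degree $i$ in the $e$'s has $\delta=i-w$ and weight $w+ip$. Hence
$$H^{w,\delta}=H^\delta(G)\qquad\text{for }w+\delta\geqslant4.$$

For smaller $\delta$, consider the subcomplex of $\widetilde L$ formed from the $\mathcal A_{w+mp}$ with $m\geqslant1$. It is quasi-isomorphic to the corresponding subcomplex of $G$, which lies in $\delta\geqslant2$. The quotient is the Koszul complex of $\zeta_1,\zeta_2,\zeta_3$ on $\mathcal A_w$.

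These three elements form a regular sequence. Indeed, if $\zeta_1,\dots,\zeta_n$ vanish at a point, then that point and its first $n$ Frobenius twists span an isotropic subspace. They are therefore dependent, so the subspace is defined over $k$, and the zero set of $\zeta_1,\dots,\zeta_n$ has dimension $n$.

It follows that the quotient has homology only for $\delta\geqslant3-w$. So $H^{w,\delta}=0$ when $w+\delta<3$, with one exception: $H^{0,2}$ is the annihilator of $\zeta$ in $A_p$. By Lemmas 3 and 4 this has series $F_{0,2}$. The remaining group $H^{w,3-w}$ is determined by the Euler characteristic of $L$, and this is equation (1).

Finally let $\delta=3-w<0$. The description of the kernel above shows that the weight-preserving part of the differential has homology in this $\delta$ only in weight $w+3p$. So every class has a representative of weight at least $w+3p$. A monomial of $L$ with this $\delta$ and weight $w+mp$ has order $m(p-2)+3$. For $m\geqslant3$ this is at least $3p-3$, so the monomial is a multiple of $\tau^0$. ∎

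The complex $C$ does not carry the two gradings $w$ and $\delta$. They still restrict the possible effect of its non-linear terms to two cases, and we can exclude both.

**Proposition 6.** *Let $n\geqslant3$ and $p\geqslant2n-1$. Then $H^i(C)$ and $H^i(L)$ have the same dimension for every $i$.*

*Proof.* Put $\mu=2w+p\delta=2a-(p-2)h$. The differential of $L$ raises $\mu$ by $p$. By Proposition 2(a), every other term in the differential of $C$ raises $\mu$ by $p+2l(p-1)$ for some $l\geqslant1$. So there is a spectral sequence from $H^*(L)$ to $H^*(C)$, finite in each degree.

Suppose that its first non-zero differential maps $H^{w,\delta}$ non-trivially to $H^{w',\delta'}$. Then $C$ contains a coboundary whose component $\xi$ of least $\mu$ represents a non-zero class in $H^{w',\delta'}$.

Multiples of $\tau^0$ are cocycles in $C$, so $\delta\geqslant0$ by Proposition 5. The same proposition shows that $\mu\geqslant6$ on the source if $\delta$ is even, and $\mu\geqslant p+4$ if $\delta$ is odd. The differential raises $\mu$ by at least $3p-2$, it changes the parity of $\delta$, and $\delta'\leqslant4$. Hence either $\delta'=4$, or $\delta'=3$ and $w'\geqslant2$.

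By (4), a class with $\delta'=4$ is detected by reducing the coefficient of $y_1\cdots y_{2n}$ modulo $\mathfrak m$. Every coboundary in $C$ vanishes modulo $\mathfrak m$, so this case cannot occur.

Suppose then that $\delta'=3$ and $w'\geqslant2$. Since orders in $R$ are at most $3p-3$, the element $\xi$ has $h=1$ and order $w'+2p-1$. All other components of the coboundary have odd $h$ and larger $\mu$, and so have larger order. Write
$$\xi=\sum_j\beta_j\,\iota_j(y_1\cdots y_{2n}),$$
and lift the $\beta_j$ to $S\otimes\Pi$. The cocycle condition gives an equation
$$\sum_j\beta_j\Phi(x_j^*)=\sum_i\partial_i^pf_i.$$
Up to sign, the class of $\xi$ is that of $\sum f_ie_i$ in $\mathcal M[b_0,b_1]/(b_0^p,b_1^p)\,\varepsilon$. This description does not depend on the symplectic basis of $V$. The class is non-zero on some line $\ell$, because $\mathcal M$ is detected on lines.

Choose a symplectic basis in which $\ell$ is given by $x_j=0$ for $j\neq1$. By Proposition 2(c), the complex for this basis also contains a coboundary whose component of least order is $\xi$. By Proposition 2(b), the differential of that complex restricts on $\ell$ to $s_2y_2$. So every coboundary restricts to a multiple of $y_2$, and $\beta_2$ restricts to zero in $R[x_1]$.

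On $\ell$ we may therefore write the lift of $\beta_2$ as $\sum\partial_i^pt_i$, and the equation above becomes
$$\sum_i\partial_i^p\bigl(f_i-t_i\Phi(x_1)\bigr)=0\quad\text{in }\Pi[x_1].$$
The $\partial_i^p$ form a regular sequence, so $\sum(f_i-t_i\Phi(x_1))e_i$ is a Koszul boundary. Since $\Phi(x_1)=0$ in $A$, the class of $\sum f_ie_i$ is zero on $\ell$. This contradicts the choice of $\ell$, and so the spectral sequence collapses. ∎

*Proof of Theorem 1.* By Propositions 5 and 6, the Poincaré series of $H^*(C)$ is $F(q)$. We have seen that $H^*(C)$ agrees with $H^*(\mathrm B\widetilde P_n)$ below degree $2p^3$, and (2) gives the full series when $n=3$.

For the finite groups we argue as in [5, Theorem 4]. The group $P_n(m)$ is the kernel of the character of $\widetilde P_n$ that is trivial on the $g_j$ and raises elements of $\mathrm S^1$ to the power $p^m$. For $m\geqslant2$ this character is a $p$th power. The circle bundle $\mathrm BP_n(m)\to\mathrm B\widetilde P_n$ therefore has zero Euler class modulo $p$, and its Gysin sequence gives the factor $1+q$. ∎

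**References.**

[1] D. J. Benson and J. F. Carlson, The cohomology of extraspecial groups, *Bull. London Math. Soc.* 24 (1992), 209–235; correction, 25 (1993), 498.

[2] H. Cartan, *Algèbres d'Eilenberg–MacLane et homotopie*, Séminaire Henri Cartan 7 (1954/55).

[3] D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, *Trans. Amer. Math. Soc.* 260 (1980), 35–64.

[4] C. Han and P. Monsky, Some surprising Hilbert–Kunz functions, *Math. Z.* 214 (1993), 119–135.

[5] I. J. Leary, The mod-$p$ cohomology rings of some $p$-groups, *Math. Proc. Cambridge Philos. Soc.* 112 (1992), 63–75; arXiv:0711.4831.

[6] P. A. Minh, Essential cohomology and extraspecial $p$-groups, *Trans. Amer. Math. Soc.* 353 (2001), 1937–1957.

[7] H. Mùi, Modular invariant theory and cohomology algebras of symmetric groups, *J. Fac. Sci. Univ. Tokyo Sect. IA* 22 (1975), 319–369.

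[8] D. Quillen, The mod 2 cohomology rings of extra-special 2-groups and the spinor groups, *Math. Ann.* 194 (1971), 197–212.

[9] M. Tezuka and N. Yagita, The varieties of the mod $p$ cohomology rings of extra special $p$-groups for an odd prime $p$, *Math. Proc. Cambridge Philos. Soc.* 94 (1983), 449–459.

[10] N. Yagita, Localization of the spectral sequence converging to the cohomology of an extra special $p$-group for odd prime $p$, *Osaka J. Math.* 35 (1998), 83–116.

[11] N. Yagita, Integral and BP cohomologies of extraspecial $p$-groups for odd primes, *Kodai Math. J.* 28 (2005), 1–30.
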